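\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bifurcation sets of Pham singularities]{A short calculation of the multiplicities of bifurcation sets of Pham singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical point of Milnor number $\mu$, and a versal deformation $f_\lambda$ of it. For small $\lambda$ this point breaks up into $\mu$ critical points of $f_\lambda$, counted with multiplicities. No other critical points are considered below.

\begin{definition}
The {\em caustic} $\Delta$ consists of those $\lambda$ for which one of these points is degenerate. The {\em Maxwell set} is obtained by closing up the locus where $f_\lambda$ takes the same value at two of them.
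\end{definition}

\begin{definition}[see \cite{V17}]
The {\em mixed Stokes set} is obtained by closing up the locus where three distinct critical values satisfy $2v_1=v_2+v_3$. The {\em pure Stokes set} is defined in the same way by the relation $v_1+v_2=v_3+v_4$ between four distinct critical values.
\end{definition}

Every versal deformation is equivalent to a miniversal one with dummy parameters added, see \cite[\S 8]{AGV}. So the multiplicities of these four hypersurfaces at $\lambda=0$ depend only on $f$. We denote them by $C(f)$, $M(f)$, $S_3(f)$ and $S_4(f)$ respectively.

For the {\em Pham singularities}
\begin{equation}\label{pham}
f=z_1^{a_1+1}+\dots+z_n^{a_n+1},\qquad a_1\geq\dots\geq a_n\geq 1,\qquad \mu=a_1\cdots a_n,
\end{equation}
Vassiliev found $C(f)$ and estimated $M(f)$ in \cite{V16}. In \cite{V17} he determined $M(f)$, $S_3(f)$ and, in three series of cases, $S_4(f)$. We give a short proof of these formulas.

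The problem is to describe the critical values of $f-\eps\varphi$ as $\eps\to0$, for a generic polynomial $\varphi$. For linear $\varphi$ they are explicit, as already exploited by Hefez and Lazzeri \cite{HL}. The bulk of the proof in \cite{V17}, the only earlier proof known to us, is the passage to nonlinear $\varphi$. It goes by induction along a chain of intermediate polynomials, traps their critical points in small polydiscs by the argument principle, and estimates the drift of the critical values along a homotopy at each step.

We replace all this by one change of coordinates (Lemma \ref{key}). In the new coordinates the critical points are {\em exactly} the solutions of $t_1^{a_1}=\dots=t_n^{a_n}=\eps$, and the critical values are $\eps$ times the values of a single holomorphic function at these points. The multiplicity of the Maxwell set is then read off from the linear part of this function. The same coordinates give the other three multiplicities, including $S_4(f)$ for all Pham singularities, in the form of a finite sum.

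The reduction to products of critical values on a generic line and the final counts are taken from \cite{V17}. Our substitution, written as $z_i=t_ig_i(z)$, is the one familiar from Lagrange--Good inversion \cite{Good}, but we need only the inverse function theorem.

\section{Statements of main theorems}

Throughout, $f$ is the function (\ref{pham}).

\subsection{Maxwell set and caustic}

\begin{theorem}[\cite{V17}, Theorem 1]\label{main}
We have
\begin{equation}\label{L}
3C(f)+2M(f)=\sum_{i=1}^n a_1\cdots a_{i-1}\,(a_i^2-1)\,(a_{i+1}\cdots a_n)^2 .
\end{equation}
\end{theorem}

To find $M(f)$ from this, one needs the formula
\begin{equation}\label{caus}
C(f)=\mu\sum_{i=1}^n\frac{a_i-1}{a_i}
\end{equation}
of \cite{V16}, which we also reprove.

\subsection{Mixed Stokes set}

Put $\binom{A}{1,2}=A\binom{A-1}{2}$ and $\binom{A}{2,2}=\binom A2\binom{A-2}{2}$.

\begin{theorem}[\cite{V17}, Theorem 2]\label{mixed}
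We have
$$S_3(f)=\binom{\mu}{1,2}\frac{a_1+1}{a_1}+\sum_{j=2}^n a_1\cdots a_{j-1}\binom{a_j\cdots a_n}{1,2}\Bigl(\frac1{a_j}-\frac1{a_{j-1}}\Bigr).$$
\end{theorem}

\subsection{Pure Stokes set}

Let
$$G=\{\zeta\in\C^n:\ \zeta_1^{a_1}=\dots=\zeta_n^{a_n}=1\},\qquad |G|=\mu .$$
By a {\em quadruple} we mean an ordered pair $Q=(\{\zeta,\eta\},\{\theta,\kappa\})$ of disjoint two-element subsets of $G$. For $\alpha\in\Z_{\geq0}^n$ put
$$\nu(\alpha)=\sum_i\frac{\alpha_i}{a_i},\qquad m_Q(\alpha)=\zeta^\alpha+\eta^\alpha-\theta^\alpha-\kappa^\alpha .$$
Polynomials take arbitrary values at four distinct points, so $m_Q\not\equiv0$. Let $w(Q)$ be the least value of $\nu(\alpha)$ over all $\alpha$ with $m_Q(\alpha)\neq0$.

\begin{theorem}\label{pure}
We have $S_4(f)=\frac12\sum_Q\bigl(1+w(Q)\bigr)$, the sum being taken over all $\binom{\mu}{2,2}$ quadruples.
\end{theorem}

\begin{corollary}[\cite{V17}, Theorems 3--5]\label{cor}
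For $f=z^{d+1}$,
$$S_4(f)=\begin{cases}(d+1)(d-1)(d-2)(d-3)/8 & \text{if $d$ is odd},\\ (d-2)\bigl((d+1)(d-1)(d-3)+1\bigr)/8 & \text{if $d$ is even}.\end{cases}$$
For $f=x^{a+1}+y^{b+1}$ with odd $a\geq b$, the number $S_4(f)$ equals
$$\frac{a+1}{2a}\binom{ab}{2,2}+\frac{a-b}{2b}\binom{b}{2,2}+\frac{(a-b)(b-1)+1}{a}\binom a2\binom b2 .$$
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{proof}

Deleting a summand $z_i^2$ changes neither the four sets nor the formulas, and for $\mu=1$ the sets are empty. So we assume that all $a_i\geq2$. Rescale the coordinates so that $f=\sum z_i^{a_i+1}/(a_i+1)$, and take the miniversal deformation
\begin{equation}\label{vers}
f-\varphi,\qquad \varphi=\sum_{0\leq\alpha_i<a_i}\varphi_\alpha z^\alpha .
\end{equation}
Its parameter is the polynomial $\varphi$ itself. For small $\varphi\notin\Delta$ let $v_\zeta,v_\eta,\dots$ be the $\mu$ critical values, labelled in any way, and put
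$$D=\prod(v_\zeta-v_\eta),\quad Y=\prod(2v_\zeta-v_\eta-v_\theta),\quad \Omega=\prod(v_\zeta+v_\eta-v_\theta-v_\kappa).$$
Each product runs over all linear forms of the indicated shape with pairwise distinct labels; opposite forms are counted separately. Let $H$ be the product of the Hessian determinants of $f-\varphi$ at its critical points. Only $D$ is needed for Theorem \ref{main}.

The following fact is not specific to Pham singularities. Its standard proof is given in the Appendix.

\begin{lemma}\label{div}
The functions $D$, $H$, $Y$, $\Omega$ extend holomorphically across $\Delta$. Their orders at the origin are $3C(f)+2M(f)$, $C(f)$, $S_3(f)$ and $2S_4(f)$ respectively.
\end{lemma}

Write $\partial_i=\partial/\partial z_i$ and $q_i=\partial_i\varphi(0)$. Let $U$ be the convex open set of all $\varphi$ in (\ref{vers}) with $\operatorname{Re}q_i>0$ for every $i$; all fractional powers below are principal branches. We call $\varphi\in U$ {\em generic} if it avoids the zeros of finitely many holomorphic functions on $U$, none of which vanishes identically. Such $\varphi$ exist because $U$ is connected.

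For generic $\varphi$ the lowest homogeneous part of $D$ does not vanish at $\varphi$. Hence the order of $D$ at the origin is the order of $D(\eps\varphi)$ as $\eps\to+0$. The same holds for $H$, $Y$ and $\Omega$.

\subsection{Straightening the critical points}

\begin{lemma}\label{key}
For any $\varphi\in U$ the functions
$$t_i=z_i\,\bigl(\partial_i\varphi(z)\bigr)^{-1/a_i},\qquad i=1,\dots,n,$$
are local coordinates at $0\in\C^n$. In these coordinates the critical points of $f-\eps\varphi$, for small $\eps>0$, are
$$\tau_\zeta=(\zeta_1\eps^{1/a_1},\dots,\zeta_n\eps^{1/a_n}),\qquad \zeta\in G .$$
The critical values are $v_\zeta=\eps V(\tau_\zeta)$, where the holomorphic germ $V(t)$ depends only on $\varphi$, and
$$c_i:=\frac{\partial V}{\partial t_i}(0)=-\frac{a_i}{a_i+1}\,q_i^{1+1/a_i}.$$
\end{lemma}

\begin{proof}
Since $t_i=q_i^{-1/a_i}z_i+O(|z|^2)$, the $t_i$ are coordinates. The identity
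\begin{equation}\label{grad}
\partial_i(f-\eps\varphi)=z_i^{a_i}-\eps\,\partial_i\varphi=(t_i^{a_i}-\eps)\,\partial_i\varphi
\end{equation}
gives the critical points. At each of them $z_i^{a_i+1}=\eps z_i\partial_i\varphi$, so that $f-\eps\varphi=\eps V$ there, with
$$V=\sum_i\frac{z_i\,\partial_i\varphi}{a_i+1}-\varphi .$$
The linear part of $V$ is $-\sum\frac{a_i}{a_i+1}q_iz_i$, and $z_i=q_i^{1/a_i}t_i+O(|t|^2)$.
\end{proof}

\subsection{The order of $D$}

Suppose that $\zeta,\eta\in G$ agree in their first $i-1$ coordinates. Integrating $dV$ along the segment from $\tau_\eta$ to $\tau_\zeta$, we get
\begin{equation}\label{diff}
\begin{split}
v_\zeta-v_\eta&=\eps\sum_{j\geq i}\bigl(c_j+o(1)\bigr)(\zeta_j-\eta_j)\,\eps^{1/a_j}\\
&=\eps^{1+1/a_i}\Bigl(\sum_{j:\ a_j=a_i}c_j(\zeta_j-\eta_j)+o(1)\Bigr),
\end{split}
\end{equation}
because $a_j\leq a_i$ for $j\geq i$. If $\zeta_i\neq\eta_i$, then the last sum is a nonconstant function of $q_i$, so it is nonzero for generic $\varphi$.

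Thus an ordered pair $(\zeta,\eta)$ whose first disagreement is in the $i$-th coordinate contributes exactly $(a_i+1)/a_i$ to the order of $D(\eps\varphi)$. The number of such pairs is
$$a_1\cdots a_{i-1}\cdot a_i(a_i-1)\cdot(a_{i+1}\cdots a_n)^2 ,$$
so together they contribute the $i$-th summand of (\ref{L}). By Lemma \ref{div}, Theorem \ref{main} is proved. \hfill$\Box$

\subsection{Proof of formula (\ref{caus})}

Differentiating (\ref{grad}), we see that the Hessian matrix at $\tau_\zeta$ has the entries $a_it_i^{a_i-1}\,\partial_i\varphi\cdot\partial_jt_i$. Its determinant is $\prod t_i^{a_i-1}$ times a germ which does not vanish at $0$. So each of the $\mu$ factors of $H(\eps\varphi)$ has order $\sum(a_i-1)/a_i$. \hfill$\Box$

\section{Proof of Theorem \ref{mixed}}

Take a factor $2v_\zeta-v_\eta-v_\theta$ of $Y$, and let $i$ be the first index for which $\zeta_i,\eta_i,\theta_i$ are not all equal. Adding (\ref{diff}) for the pairs $(\zeta,\eta)$ and $(\zeta,\theta)$ gives
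$$2v_\zeta-v_\eta-v_\theta=\eps^{1+1/a_i}\Bigl(\sum_{j:\ a_j=a_i}c_j(2\zeta_j-\eta_j-\theta_j)+o(1)\Bigr).$$
Here $2\zeta_i\neq\eta_i+\theta_i$, since the unit disc is strictly convex. So for generic $\varphi$ the factor has order
$$1+\frac1{a_i}=\frac{a_1+1}{a_1}+\sum_{j=2}^{i}\Bigl(\frac1{a_j}-\frac1{a_{j-1}}\Bigr).$$
There are $\binom{\mu}{1,2}$ factors in all. The $j$-th term of the last sum occurs for those whose labels agree in the first $j-1$ coordinates, and their number is $a_1\cdots a_{j-1}\binom{a_j\cdots a_n}{1,2}$. Summation gives the theorem. \hfill$\Box$

\section{Proofs for pure Stokes sets}

\subsection{Proof of Theorem \ref{pure}}

Fix a quadruple $Q$ and put $w=w(Q)$. By Lemma \ref{div}, it is enough to show that the corresponding factor $R=v_\zeta+v_\eta-v_\theta-v_\kappa$ of $\Omega(\eps\varphi)$ has order $1+w$ for generic $\varphi$.

The germ $V=\sum V_\alpha t^\alpha$ depends holomorphically on $\varphi$. Hence $R$ is holomorphic in $(\eps^{1/\mu},\varphi)$ near $\{0\}\times U$, and
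$$R=\sum_\alpha V_\alpha\,m_Q(\alpha)\,\eps^{1+\nu(\alpha)}=A(\varphi)\,\eps^{1+w}+\text{higher powers of }\eps .$$
We must check that $A\not\equiv0$. Choose $\beta$ with $m_Q(\beta)\neq0$ and $\nu(\beta)=w$. As $m_Q(\alpha)$ is $a_i$-periodic in $\alpha_i$, minimality forces $\beta_i<a_i$ for all $i$. Therefore $\varphi_\beta$ is one of the parameters in (\ref{vers}).

By the chain rule, the derivative of a Morse critical value of $f-\eps\varphi$ with respect to $\varphi_\beta$ is the value of $-\eps z^\beta$ at the critical point. Also $z^\beta=t^\beta\prod(\partial_i\varphi)^{\beta_i/a_i}$ by the definition of $t$. Consequently
$$\frac{\partial R}{\partial\varphi_\beta}=-\eps^{1+w}\Bigl(m_Q(\beta)\prod_iq_i^{\beta_i/a_i}+o(1)\Bigr),$$
and so $\partial A/\partial\varphi_\beta\neq0$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

Two points of the unit circle, possibly equal, are determined up to order by their sum, unless this sum is $0$. Two roots of unity of odd order never have sum $0$.

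Let $f=z^{d+1}$. If $d$ is odd, then $m_Q(1)\neq0$ and $w(Q)=1/d$ for all $Q$. Thus $S_4(f)=\frac{d+1}{2d}\binom d{2,2}$. If $d$ is even, the only exceptions are the $\frac d2(\frac d2-1)$ quadruples $(\{\pm\zeta\},\{\pm\theta\})$. For them $m_Q(1)=0$ and $m_Q(2)=2(\zeta^2-\theta^2)\neq0$, so $w(Q)=2/d$. This adds $(d-2)/8$ to the previous expression.

Now let $f=x^{a+1}+y^{b+1}$ with odd $a\geq b$. Compare the projections of the two pairs of $Q$ to the coordinate axes, regarded as multisets.
\begin{enumerate}
\item If the projections to the $x$-axis differ, then $m_Q(1,0)\neq0$ and $w(Q)=1/a$.
\item If these agree but the projections to the $y$-axis differ, then $m_Q(k,0)=0$ for all $k$ and $m_Q(0,1)\neq0$. So $w(Q)=1/b$.
\item If both agree, then $Q=(\{(x,y),(x',y')\},\{(x,y'),(x',y)\})$ with $x\neq x'$, $y\neq y'$. Here $m_Q(k,0)=m_Q(0,k)=0$ for all $k$ and $m_Q(1,1)=(x-x')(y-y')\neq0$. So $w(Q)=1/a+1/b$.
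\end{enumerate}
The last two classes together contain $N=a\binom b{2,2}+\binom a2b^2(b-1)^2$ quadruples: the two terms correspond to one and to two distinct $x$-coordinates. The last class contains $2\binom a2\binom b2$ quadruples. Hence
$$2S_4(f)=\frac{a+1}{a}\binom{ab}{2,2}+\Bigl(\frac1b-\frac1a\Bigr)N+\frac2a\binom a2\binom b2 ,$$
which is the required formula. \hfill$\Box$

\section{Appendix: proof of Lemma \ref{div}}

We use the following classical description of a miniversal deformation of an arbitrary isolated singularity. It goes back to Looijenga \cite{Lo} and Lyashko; see \cite[\S\S 2.3, 2.4]{HR} for an account.

Near any small parameter value, the base is the product of the bases of miniversal deformations (constant terms included) of the germs at the separate critical points. The critical points near each of these are governed by the corresponding factor. In particular:
\begin{itemize}
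\item[(a)] outside $\Delta$, the critical values $v_1,\dots,v_\mu$ are local coordinates;
\item[(b)] at a generic point of the hypersurface $\Delta$, one critical point is of type $A_2$ and the others are Morse. There are local coordinates $s,u,v_3,\dots,v_\mu$ on the base in which $\Delta=\{s=0\}$ and the $A_2$ point unfolds as $x_1^3/3-sx_1+u+x_2^2+\dots+x_n^2$.
\end{itemize}

The functions $D,H,Y,\Omega$ are single-valued, holomorphic and bounded outside $\Delta$, so they extend across it by Riemann's theorem. The order of a function at $0$ is the multiplicity of its divisor at $0$, so it remains to find the four divisors.

The Maxwell and Stokes sets are the closures of their parts outside $\Delta$. Indeed, by the product decomposition we can make all critical points Morse and then restore the defining relation by small changes of the constant terms. Outside $\Delta$, by (a), these sets are arrangements of hyperplanes in the coordinates $v_j$. Each hyperplane occurs twice among the factors of $D$, once among those of $Y$, and twice among those of $\Omega$, respectively. The function $H$ has no zeros there.

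Near a generic point of $\Delta$, by (b), we have $v_{1,2}=u\pm\frac23s^{3/2}$, whence $(v_1-v_2)(v_2-v_1)=-\frac{16}9s^3$. Every other factor of $D$, and every factor of $Y$ and $\Omega$, involves some $v_j$ with $j\geq3$. It is therefore nonzero at a generic point of $\{s=0\}$. Finally, two factors of $H$ have order $1/2$ in $s$, and the others do not vanish.

So the divisor of $D$ is $3\Delta$ plus twice the Maxwell set, that of $H$ is $\Delta$, that of $Y$ is the mixed Stokes set, and that of $\Omega$ is twice the pure Stokes set. \hfill$\Box$

\end{document}
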